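# The tree pigeonhole principle beyond finite codomains, and its separation from the indivisibility of ℚ

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pauly proved that a problem with finite codomain that Weihrauch reduces to the tree pigeonhole principle $\mathsf{TT}^1_k$ already reduces to the ordinary pigeonhole principle $\mathsf{RT}^1_k$. We replace the finite codomain by a bound on the number of solutions of each instance, and we treat infinite outputs. In particular, the deterministic part of $\mathsf{TT}^1_k$ is exactly $\lim_k$. Two examples show the limits of these results. We also prove that $\mathsf{TT}^1_2$ does not reduce to the indivisibility of ℚ with any number of colours, which answers a question of Gill.

## 1. Introduction

We compare the following problems under Weihrauch reducibility $\le_W$ (see [1]).

- $\mathsf{RT}^1_k$: given a sequence in $\{0,\dots,k-1\}$, find a value that occurs infinitely often. Its restriction to eventually constant sequences is $\lim_k$.
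- $\mathsf{Ind}\mathbb Q_k$: given a $k$-colouring of ℚ, find a monochromatic subset of order type ℚ.
- $\mathsf{TT}^1_k$ [2, 4]: given a $k$-colouring of $2^{<\mathbb N}$, find a monochromatic subset isomorphic to $2^{<\mathbb N}$ under the prefix order.

The subscript $+$ means that $k$ is part of the input. The subscript $\mathbb N$ means that finitely many colours are used but no bound is given. One has $\mathsf{RT}^1_k\le_W\mathsf{Ind}\mathbb Q_k\le_W\mathsf{TT}^1_k$.

### Previous results

The main theorem of Pauly [7] determines the finitary parts [3] of the tree principle:
$$\mathrm{Fin}_j(\mathsf{TT}^1_k)\equiv_W\mathsf{RT}^1_{\min\{j,k\}}.$$
Thus every $f\le_W\mathsf{TT}^1_k$ with codomain $\{0,\dots,j-1\}$ reduces to $\mathsf{RT}^1_{\min\{j,k\}}$.

For codomain ℕ, the known upper bounds use unboundedly many colours. Dzhafarov, Solomon and Valenti [4] showed that every ℕ-valued $f\le_W\mathsf{TT}^1_{\mathbb N}$ reduces to $\mathsf{RT}^1_{\mathbb N}$. For $\mathsf{TT}^1_2$, Pauly improved the bound to $\mathsf{RT}^1_+$ and showed that no fixed $\mathsf{RT}^1_m$ suffices.

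The introduction of [7] also asserts that $\mathsf{Ind}\mathbb Q_k\equiv_W\mathsf{TT}^1_k$. In the published version of [5], Gill reports that the sketched proof of equivalence was erroneous. He expects the reduction to be strict and leaves the question open.

### New results

**Theorem 1.** Suppose that $f\le_W\mathsf{TT}^1_k$ and that every instance of $f$ has at most $j$ solutions.

(a) If the solutions lie in ℕ, then $f\le_W\mathsf{RT}^1_k$. This holds even if $j$ is not fixed but is computable from the instance.

(b) If the solutions lie in $\mathbb N^{\mathbb N}$, then $f\le_W\mathsf{RT}^1_{j^2k}$.

(c) If the solutions lie in $\mathbb N^{\mathbb N}$ and $j=1$, then $f\le_W\lim_k$.

Part (a) removes the finite codomain from Pauly's theorem without increasing the number of colours. By (c), the deterministic part [6] of both $\mathsf{TT}^1_k$ and $\mathsf{Ind}\mathbb Q_k$, that is, the strongest single-valued problem on Baire space below it, is exactly $\lim_k$.

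We do not claim that $j^2k$ is optimal for $j\ge2$. However, the bound on the number of solutions is necessary, and $j^2k$ cannot be replaced by $k$.

**Theorem 2.** (a) Some ℕ-valued $f\le_W\mathsf{TT}^1_2$ has finitely many solutions for each instance but reduces to no $\mathsf{RT}^1_m$.

(b) Some $\mathbb N^{\mathbb N}$-valued $f\le_W\mathsf{TT}^1_2$ has at most three solutions for each instance but does not reduce to $\mathsf{RT}^1_2$.

The problems in Theorem 1(a) and (c) cannot distinguish $\mathsf{Ind}\mathbb Q_k$ from $\mathsf{TT}^1_k$. Nevertheless, the two principles differ.

**Theorem 3.** $\mathsf{TT}^1_2\not\le_W\mathsf{Ind}\mathbb Q_{\mathbb N}$, even by continuous reductions. Hence $\mathsf{Ind}\mathbb Q_k<_W\mathsf{TT}^1_k$ for every $k\ge2$ and for $k\in\{+,\mathbb N\}$.

The commits of Section 3 come from Pauly's commit trees. We replace his condensation argument by a measure argument. The rakes of Section 5 are modelled on those of [4] and on the layered commit trees of [7].

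## 2. Conventions

Write $C=2^{\mathbb N}$. The *cone* $[\sigma]\subseteq C$ has *length* $|\sigma|$, and $[A]=\bigcup_{\sigma\in A}[\sigma]$. Every string extends itself. For a set $H$ of strings, $\operatorname{Lim}H$ is the set of points with infinitely many prefixes in $H$. Sets of strings are given by their characteristic functions.

A *copy* is a set of strings isomorphic to $2^{<\mathbb N}$ under $\preceq$. It is *oriented* if it is the range of a map $e$ with $e(\rho)b\preceq e(\rho b)$ for $b<2$. The proof of Theorem 1 uses only oriented copies. So all three theorems also hold for the variant of $\mathsf{TT}^1_k$ that demands an oriented copy.

A *scheme* is a map $h:2^{<\mathbb N}\to2^{<\mathbb N}$ such that $h(\rho0)$ and $h(\rho1)$ are incomparable extensions of $h(\rho)$, the first to the left of the second. Its body $[h]=\operatorname{Lim}(\operatorname{ran}h)$ is perfect. Schemes carry the product topology.

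We identify ℚ with $2^{<\mathbb N}$, ordered by $\sigma0\rho<\sigma<\sigma1\rho'$. The antichain $\Lambda=\{00,11\}^*01$ has order type ℚ. So does any set obtained by choosing one extension of each $h(\lambda)$, $\lambda\in\Lambda$, for a scheme $h$. Every copy is uniformly the range of a scheme, which gives $\mathsf{Ind}\mathbb Q_k\le_W\mathsf{TT}^1_k$.

## 3. Proof of Theorem 1

Identify natural numbers with constant sequences. Let $\Phi,\Psi$ witness $f\le_W\mathsf{TT}^1_k$. Fix an instance $\xi$, the colouring $c=\Phi(\xi)$, and a rational $\varepsilon\in(0,1)$. All algorithms below are uniform in $\xi$, $j$ and $\varepsilon$.

A string $w\in\mathbb N^{<\mathbb N}$ is *correct* if it is a prefix of a member of $f(\xi)$. A colour $i$ *lives at* $\sigma$ if some oriented copy of colour $i$ consists of extensions of $\sigma$. It then lives at every prefix of $\sigma$. Some colour lives at each $\sigma$: one colour is dense above some extension of $\sigma$, and a copy can be built there greedily.

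### 3.1 Commits and blocks

A *commit* is a triple $(i,A,w)$ for which there is a map $e:2^{\le n}\to2^{<\mathbb N}$, with $e(\rho)b\preceq e(\rho b)$, such that:

- the range $S$ of $e$ has colour $i$;
- $A=\{e(\rho)b:|\rho|=n,\ b<2\}$;
- $\Psi(\xi,S)$ writes $w$ without querying any extension of a member of $A$.

The commits are c.e. in $\xi$. If $i$ lives at every member of $A$, then $S$ extends to a solution without disturbing this computation, so $w$ is correct.

A closed set $K$ *supports* $(i,A,w)$ if it meets $[\alpha]$ for every $\alpha\in A$. We need the following fact.

**(1)** Let $H$ be an oriented copy of colour $i$, and let $K\subseteq\operatorname{Lim}H$ be closed and uncountable. For every $t$, the set $K$ supports a commit $(i,A,w)$ with $w$ correct and $|w|=t$.

Indeed, the splitting nodes of a perfect subset of $K$ form an oriented copy $H'\subseteq H$. Take $w=\Psi(\xi,H')\upharpoonright t$, and let $S$ consist of sufficiently many levels of $H'$.

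An *$(i,w)$-block at* $\sigma$ is a finite antichain $B$ of extensions of $\sigma$, with positive rational weights that are at most $1/2$ and sum to $1$, such that:

- **(B1)** the longest common prefix of any two distinct members of $B$ has colour $i$;
- **(B2)** for every $B'\subseteq B$ of weight at least $\varepsilon$, there is a commit $(i,A,w)$ such that each member of $A$ has an extension in $B'$.

Blocks are also c.e. in $\xi$. From (B2) we get:

**(2)** If the members of an $(i,w)$-block at which $i$ lives have total weight at least $\varepsilon$, then $w$ is correct.

**Lemma 4.** If $i$ lives at $\sigma$, then for every $t$ there is an $(i,w)$-block at $\sigma$ with $w$ correct and $|w|=t$.

*Proof.* Take an oriented copy $H$ of colour $i$ above $\sigma$ and a non-atomic probability measure $\lambda$ on $K=\operatorname{Lim}H$. Go through the finitely many correct strings $w$ of length $t$. For each, try to replace $K$ by a closed subset of positive measure that supports no commit $(i,A,w)$.

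By (1), this must fail for some $w$. At that point every closed subset of $K$ of positive measure supports some commit $(i,A,w)$. Restrict $\lambda$ to $K$ and normalise it.

The closed sets $K'\subseteq K$ with $\lambda(K')\ge\varepsilon/2$ form a compact set in the Vietoris topology, since measure is upper semicontinuous on closed sets. Supporting a given commit is an open condition. Hence there is a finite list of commits $(i,A,w)$ such that every such $K'$ supports one of them.

Choose $n$ larger than $|\sigma|$ and than the lengths of all members of these sets $A$. Take it so large that all cones of length $n$ have measure at most $1/3$. Let $B$ consist of the strings of length $n$ whose cones have positive measure. Approximate these measures by admissible rational weights, with total error at most $\varepsilon/2$.

Condition (B1) holds because all splitting nodes of $\operatorname{Lim}H$ lie in $H$. If $B'$ has weight at least $\varepsilon$, then $K\cap[B']$ supports a listed commit, which gives (B2). ∎

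### 3.2 A tower of blocks

We compute antichains $V_t$, starting with the empty string as the only member of $V_0$. Each $v\in V_t$ receives a *label* $(i,w)$ with $|w|=t+1$, together with an $(i,w)$-block $B_v$ at $v$. We put $V_{t+1}=\bigcup_{v\in V_t}B_v$.

Multiplying weights defines a probability measure $\mu$ on $X=\bigcap_t[V_t]$. For $x\in X$, let $(\chi_t(x),w_t(x))$ be the label of its prefix in $V_t$. Put
$$E(t,i,w)=\{x\in X:\chi_t(x)=i,\ w_t(x)=w\}.$$
Say that $w$ is *recalled at level* $t$ if $\mu\big(E(s,i,w)\cap\{\chi_t=i\}\big)\ge\varepsilon$ for some $s<t$ and some $i$.

At level $t$ we search for labels and blocks satisfying the following condition, which is decidable from the finite data.

**(T)** Among the strings that occur in labels at level $t$ or are recalled at level $t$, no $j+1$ are pairwise incomparable.

The search terminates. To see this, choose for each $v\in V_t$ a colour living at $v$ and a block from Lemma 4. All the label strings are then correct.

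Suppose $w$ is recalled via $s$ and $i$. By averaging, some $u\in V_s$ with label $(i,w)$ has $\mu(\chi_t=i\mid[u])\ge\varepsilon$. So the members of $B_u$ with an extension in $V_t$ whose label has colour $i$ have weight at least $\varepsilon$. The colour $i$ lives at these members, so $w$ is correct by (2). Since $|f(\xi)|\le j$, this choice satisfies (T).

The search may return a different choice, with incorrect labels. The next lemma identifies correct ones. Let $L_i$ be the set of $x\in X$ with $\chi_t(x)=i$ for infinitely many $t$.

**Lemma 5.** If $\mu(E(s,i,w)\cap L_i)\ge\varepsilon$, then $w$ is correct.

*Proof.* Call $\rho$ *positive* if $\mu(L_i\cap[\rho])>0$. For positive $\rho$, Lévy's zero–one law gives $x\in L_i\cap[\rho]$ such that $\mu(L_i\mid[v_t])\to1$, where $v_t$ is the prefix of $x$ in $V_t$. Choose $t$ with $v_t\succeq\rho$, $\chi_t(x)=i$ and $\mu(L_i\mid[v_t])>1/2$.

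Weights are at most $1/2$, so two members of $B_{v_t}$ are positive. Their longest common prefix $\rho'\succeq\rho$ has colour $i$, and both $\rho'0$ and $\rho'1$ are positive. Iterating, we see that $i$ lives at every positive string.

By averaging, some $u\in V_s$ with label $(i,w)$ has $\mu(L_i\mid[u])\ge\varepsilon$. The positive members of $B_u$ then have weight at least $\varepsilon$, and (2) applies. ∎

### 3.3 Proof of (a)

Take $\varepsilon<(jk)^{-k-1}$. By (T), each level has at most $j$ label strings, hence at most $jk$ labels.

Put $S_0=X$. At step $t$, choose a label $(i,w)$ such that $E_t=S_t\cap E(t,i,w)$ has measure at least $\mu(S_t)/(jk)$, and print $i$. If $i$ is printed for the first time, put $a_i=w(0)$ and $S_{t+1}=E_t$. Otherwise put $S_{t+1}=S_t$. The set $S_t$ shrinks at most $k$ times, so $\mu(E_t)\ge\varepsilon$ for all $t$.

Suppose $i$ is printed infinitely often, first at step $s$ with label $(i,w)$. The limit superior of the corresponding sets $E_t$ has measure at least $\varepsilon$ and is contained in $E(s,i,w)\cap L_i$. By Lemma 5, $a_i\in f(\xi)$. As $a_i$ is computable from $\xi$ and $i$, this is a reduction to $\mathsf{RT}^1_k$. ∎

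If the codomain is $\{0,\dots,j-1\}$, printing $\min\{a_i,j-1\}$ instead of $i$ gives a reduction to $\mathsf{RT}^1_j$. This recovers Pauly's theorem in full.

### 3.4 Proof of (b) and (c)

Put $r=j^2k+1$ and take $\varepsilon<1/(jkr^3)$. For each $t$, compute a label string $u_t$ with $\mu\{w_t=u_t\}\ge1/j$.

We claim that no $r$ of the strings $u_t$ are pairwise incomparable. Suppose that $u_{t_1},\dots,u_{t_r}$ are, with $t_1<\dots<t_r$. Let $\nu$ be the product of $\mu$ with counting measure on the $k$ colours, and put
$$M_l=\{(x,\chi_{t_l}(x)):w_{t_l}(x)=u_{t_l}\}.$$
Then $\nu(M_l)\ge1/j$.

If $l<l'$ and $\nu(M_l\cap M_{l'})\ge k\varepsilon$, then $u_{t_l}$ is recalled at level $t_{l'}$. By (T), for each $l'$ this happens for at most $j-1$ indices $l<l'$. The remaining pairwise intersections have a union $N$ of measure at most $r^2k\varepsilon$. A point outside $N$ lies in at most $j$ of the sets $M_l$, as one sees by considering the last set that contains it. Therefore
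$$\frac rj\le\sum_l\nu(M_l)\le jk+r^3k\varepsilon<jk+\frac1j=\frac rj,$$
a contradiction.

Now sort the $u_t$ into chains. Append $u_t$ to a chain whose last member it extends, if there is one, and otherwise open a new chain. Since the lengths increase, the last members of the chains are always pairwise incomparable. So at most $j^2k$ chains are opened. At step $t$, print the index of the chain that receives $u_t$.

Suppose an index is printed infinitely often. The union $y\in\mathbb N^{\mathbb N}$ of that chain is computable from $\xi$ and the index. For some colour $i$, infinitely many $t$ belonging to the chain satisfy $\mu(E(t,i,u_t))\ge1/(jk)$.

Let $L\subseteq L_i$ be the limit superior of these sets. Along these $t$ we have $\mu(E(t,i,u_t)\setminus L)\to0$, because the tail unions decrease to $L$. By Lemma 5, arbitrarily long prefixes of $y$ are correct. Since $f(\xi)$ is finite, $y\in f(\xi)$. This proves (b).

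Distinct infinite chains have distinct unions. So if $j=1$, exactly one of the at most $k$ indices is printed infinitely often, and the printed sequence converges. This proves (c). ∎

## 4. Proof of Theorem 2

A reduction to $\mathsf{RT}^1_m$ yields $m$ partial computable functions of the instance, called *guesses*, such that on every instance at least one guess is a solution.

### 4.1 Proof of (a)

We adapt the antichain argument that Pauly [7] uses for cofinite choice.

An instance consists of a number $r$ and a process that maintains a finite maximal antichain of *cells*, each carrying a bit. At stage $0$ the only cell is the empty string, with bit $0$. At a stage $s\ge1$ the process may *split* one cell, replacing it by all its extensions of length $s$, each with the opposite bit. At most $r$ splits occur. The solutions are the cells that are never split. They form a finite nonempty set.

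To reduce to $\mathsf{TT}^1_2$, colour $\rho$ with the bit of the cell it extends at the end of stage $|\rho|$. Given a copy $H$ of colour $b$, search for a stage $n$, a cell $\sigma$ with bit $b$ present at the end of that stage, and $r+1$ pairwise incomparable members of $H$ that extend $\sigma$ and have length at most $n$. The search succeeds for a suitable final cell. Output $\sigma$.

Suppose $\sigma$ were split at a stage $s>n$. At most $r$ of the new cells are ever split. So above one of the $r+1$ chosen strings, all strings of length at least $s$ have colour $1-b$. This is impossible, as $H$ is a copy.

To defeat $m$ guesses, take $r=m$ and split any cell to which a guess has converged. Each guess causes at most one split, and no guess is a solution. ∎

### 4.2 Proof of (b)

An instance describes a process that colours the strings of length $n$ at stage $n$. It has up to three consecutive phases, each of which may last forever.

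1. *Opening.* Each stage names a bit, which colours the whole level.
2. *Sweep*, beginning at a stage $s$. Number the strings of length $s$ by $0,\dots,2^s-1$. A pointer $m\ge0$ starts at $2^s$ and may be lowered by one at any later stage. Extensions of string number $l$ get colour $0$ if $l<m$, and colour $1$ otherwise. Let $s_m$ be the stage at which the pointer takes the value $m$.
3. *Swap.* The pointer is frozen, and the two colours in the preceding rule are exchanged.

The sequence $222\cdots$ is a solution if the sweep begins. In addition, $y_b$ is a solution for each colour $b$ used at infinitely many stages. Without a swap, $y_b=b\,0^\infty$. After a swap with pointer $m$,
$$y_1=1\,0^{s}\,1^\infty,\qquad y_0=0\,0^{s_{m+1}}\,1^\infty.$$
If $m=2^s$, colour $0$ is not used after the swap, so $y_0$ is not needed.

*Reduction to $\mathsf{TT}^1_2$.* Given a copy $H$ of colour $b$, choose incomparable $\rho,\rho'\in H$. If the sweep has begun by stage $\max(|\rho|,|\rho'|)$, output $222\cdots$. Otherwise write $b$. Then write the $n$-th further zero upon finding extensions in $H$ of both $\rho$ and $\rho'$ that have length at least $n$ and were coloured before any swap. If a swap occurs, complete the output to $y_b$.

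We check that this completion is possible after a swap with pointer $m$. A member of $H$ of length at least $s$ has arbitrarily long extensions in $H$. So it extends a string numbered $l<m$ if $b=1$, and one numbered $l\ge m$ if $b=0$.

If $b=1$, no member of $H$ was therefore coloured during the sweep, and fewer than $s$ further zeros were written. If $b=0$, every member of $H$ coloured during the sweep at a stage $\ge s_{m+1}$ extends string number $m$. That string cannot extend both $\rho$ and $\rho'$, so fewer than $s_{m+1}$ further zeros were written.

*Defeating two guesses.* Name $0$ until one guess $y$ begins with $0$. Then name $1$ until the other guess $z$ begins with $1$. If either wait is infinite, both guesses fail. Now begin the sweep. Whenever the pointer is $m>0$ and $y$ is seen to begin with $0\,0^{s_m+1}$, lower the pointer. If $z$ is seen to begin with $1\,0^{s+1}$, swap.

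In every case $z\ne y_1$. Let $m$ be the final pointer. Without a swap, either $m>0$ and $y\ne y_0$, or $m=0$ and $y_0$ is not a solution. With a swap, either $m<2^s$ and $y$ has too many zeros to equal $y_0$, or $m=2^s$ and no solution begins with $0$. So both guesses fail. ∎

## 5. Proof of Theorem 3

We turn a reduction into a topological object called a system. We then show that a system with the least possible number of indices locally omits a configuration called a crossing (Lemma 8), whereas every system has crossings everywhere (Lemma 9).

### 5.1 Systems

Let $\mathcal C$ be the space of $2$-colourings of $2^{<\mathbb N}$. A *condition* $p$ of *height* $n$ colours the strings of length less than $n$. It determines a clopen set $[p]\subseteq\mathcal C$. Put $\Omega=2\times C$ and
$$G(c)=\{(b,z)\in\Omega: c(z\upharpoonright n)=b\text{ for infinitely many }n\}.$$
A subset of $\Omega$ *meets* or *lies in* a set $Z\subseteq C$ if its projection to $C$ does.

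A *$k$-system* is a family $(F_i,O_i)$ with $k$ indices $i$ such that:

- **(S1)** For each $c\in\mathcal C$, the $F_i(c)$ are closed sets covering $C$. For each $\tau$, the set $\{c:F_i(c)\cap[\tau]\neq\emptyset\}$ is $G_\delta$.
- **(S2)** For each scheme $h$ with $[h]\subseteq F_i(c)$, the set $O_i(c,h)$ is a nonempty perfect subset of $G(c)$.
- **(S3)** For open $T\subseteq\Omega$, the condition $O_i(c,h)\cap T\ne\emptyset$ is relatively open in $\{(c,h):[h]\subseteq F_i(c)\}$.

We call $O_i(c,h)$ an *$i$-output of $c$*. It is an output *over* $\tau$ if $[h]\subseteq[\tau]$. Every $c$ has an output over every $\tau$, since some $F_i(c)\cap[\tau]$ is uncountable. Write $F_J=\bigcup_{i\in J}F_i$.

**Lemma 6.** A continuous reduction of $\mathsf{TT}^1_2$ to $\mathsf{Ind}\mathbb Q_{\mathbb N}$ yields a $k$-system for some $k$.

*Proof.* Let $\Phi,\Psi$ be the reduction. By the Baire category theorem, there are $k$ and a condition $p$, of height $n$ say, such that $\Phi(c)$ uses only colours below $k$ for all $c\in[p]$. Any colouring can be copied above every string of length $n$ to give a member of $[p]$. From a solution of the latter we recover a solution of the former, by taking the part above a long node and deleting the first $n$ bits. So we may assume that $\Phi(c)$ is always a $k$-colouring.

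Let $F_i(c)$ be the set of $x$ such that every prefix of $x$ has an extension of $\Phi(c)$-colour $i$. These closed sets cover $C$. Moreover, $F_i(c)$ meets $[\tau]$ exactly when infinitely many extensions of $\tau$ have colour $i$. This gives (S1).

If $[h]\subseteq F_i(c)$, choose the first extension of colour $i$ of each $h(\lambda)$, $\lambda\in\Lambda$. This gives a solution $Q$ of $\Phi(c)$. It depends continuously on $(c,h)$, since $|h(\lambda)|\ge|\lambda|$. Then $H=\Psi(c,Q)$ is a copy of some $c$-colour $b$. Put $O_i(c,h)=\{b\}\times\operatorname{Lim}H$, which gives (S2).

This set meets $\{b'\}\times[\sigma]$ exactly when $H$ contains an extension of $\sigma$ of $c$-colour $b'$. This gives (S3). ∎

### 5.2 Edges, rakes and crossings

Fix a system. A finite nonempty antichain $A$ is an *$(i,T)$-edge at $p$* if the following holds:

> For every $c\in[p]$ and every closed $F\subseteq F_i(c)$ that is uncountable in each $[\alpha]$, $\alpha\in A$, there is a scheme $h$ with $[h]\subseteq F$ and $O_i(c,h)\cap T\neq\emptyset$.

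We call $i$ its *index* and $T$ its *target*. It remains an edge if $p$ is extended or $T$ is enlarged. It is *inside* $\tau$ if all its members extend $\tau$. It is *aimed at* $Z\subseteq C$ if it is an $(i,\{b\}\times Z)$-edge for some $i$ and $b$.

**(E)** If $O_i(c,h)$ meets an open set $T$, then for all large $n$ the set $\{h(\rho):|\rho|=n\}$ is an $(i,T)$-edge at the initial segment of $c$ of height $n$. If $[h]\subseteq[\tau]$, it is inside $\tau$ for large $n$.

Indeed, given $F$ as in the definition, we can keep $h$ up to level $n$ and continue it within perfect subsets of $F$. Then (S3) applies.

A *rake* inside $\tau$ for indices $i_1,\dots,i_m$ consists of an edge of index $i_1$ inside $\tau$, an edge of index $i_2$ inside each of its members, and so on. Its *tips* are the members of the last edges. If $m=0$, its only tip is $\tau$.

**(R)** Let sets $K_{i_1},\dots,K_{i_m}\subseteq C$ be given. Suppose that in the cone of each tip at least one of them is uncountable. Then the rake has an edge $A$, of index $i$ say, such that $K_i$ is uncountable in every $[\alpha]$, $\alpha\in A$.

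Otherwise, descend through the rake, always choosing a member where the relevant set is countable. This reaches a tip where all the sets are countable.

Finally, let $Z$ be a cone. A *crossing in $Z$, inside $\tau$, at $p$* consists of the following edges at $p$:

- an edge $A$ inside $\tau$ aimed at a clopen set $U\subseteq Z$;
- for each $\alpha\in A$, an edge inside $\alpha$ aimed at $Z\setminus U$.

### 5.3 Removing indices

**Lemma 7.** Let $J$ be a set of indices, $V$ a finite set of strings, and $p$ a condition of height $n$. Let $R_v$, for $v\in V$, be pairwise disjoint nonempty unions of cones of length $n$. Prescribe colours for all strings of length at least $n$ whose cones lie outside $\bigcup_vR_v$. Let $\mathcal X\subseteq[p]$ be the set of colourings that obey this prescription. Suppose that for every $c\in\mathcal X$:

1. for all $v\in V$ and $i\in J$, every $i$-output of $c$ over $v$ lies in $R_v$;
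2. $[v]\subseteq F_J(c)$ for some $v\in V$.

Then there is a $|J|$-system.

*Proof.* We first prove a topological fact. If a product $X_1\times\dots\times X_r$ of Cantor spaces is covered by $G_\delta$ sets $\mathcal G_1,\dots,\mathcal G_r$, then some projection $\mathcal G_t\to X_t$ has a continuous section over a nonempty clopen set.

The case $r=1$ is trivial. Let $r>1$. If the fibre of $\mathcal G_1$ over some $x\in X_1$ is not dense, fix $x$ and a clopen box that this fibre misses, and apply induction to that box.

Otherwise write $\mathcal G_1=\bigcap_m\mathcal U_m$ with $\mathcal U_m$ open. We build successively finer finite clopen partitions of $X_1$. To each piece $B$ of the $m$-th partition we assign a nonempty clopen set $N_B\subseteq X_2\times\dots\times X_r$ of diameter at most $2^{-m}$, with $B\times N_B\subseteq\mathcal U_m$ and with $N_B$ contained in the set assigned to the parent piece. Density of the fibres provides such a rectangle over each point, and compactness provides the finite partition. The sets $N_B$ shrink to the required section.

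Now $\mathcal X$ is a product of Cantor spaces $X_v$, where $X_v$ consists of the colourings of the strings of length at least $n$ in $R_v$. The sets $\mathcal G_v=\{c\in\mathcal X:[v]\subseteq F_J(c)\}$ cover $\mathcal X$. They are $G_\delta$, because a closed set contains $[v]$ exactly when it meets every subcone of $[v]$. Take a section for some $v$.

Choose $n'\ge n$ and fix the colours in $R_v$ below level $n'$ so that every continuation lies in the domain of the section. Given $c\in\mathcal C$, copy $c$ above each string of length $n'$ in $R_v$, and apply the section to obtain $\hat c\in\mathcal G_v$. The map $c\mapsto\hat c$ is continuous.

For $i\in J$, put $F'_i(c)=\{x:vx\in F_i(\hat c)\}$. Obtain $O'_i(c,h)$ from $O_i(\hat c,\rho\mapsto vh(\rho))$ by deleting the first $n'$ bits of the $C$-coordinate of each point. This is a finite union of perfect sets, and it is contained in $G(c)$ by hypothesis 1. So (S2) holds. The $F'_i(c)$ cover $C$ because $\hat c\in\mathcal G_v$. The rest of (S1) and (S3) follows by continuity. ∎

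### 5.4 Minimal systems locally omit crossings

**Lemma 8.** In a $k$-system with $k$ least possible, there are $p,\tau,n$ such that no cone of length $n$ has a crossing inside $\tau$ at any extension of $p$.

*Proof.* **Step 1: a generic colouring.** Comeagre many $c$ have the following two properties.

- **(G1)** $F_i(c)=C$ for all $i$.
- **(G2)** For all $i$, $\tau$ and clopen $T\subseteq\Omega$: if no $i$-output of $c$ over $\tau$ meets $T$, then the same holds for all colourings in a neighbourhood of $c$.

For (G1), each $G_\delta$ set in (S1) is dense. Otherwise Lemma 7, with $V=\{\tau\}$ and $R_\tau=C$, would remove the index $i$.

For (G2), let $\mathcal U$ be the union of all $[p]$ such that there is an $(i,T)$-edge at $p$ inside $\tau$. Take $c$ satisfying (G1) and lying outside the boundaries of these countably many open sets. If no $i$-output of $c$ over $\tau$ meets $T$, then $c\notin\mathcal U$, by the definition of an edge with $F=[\tau]$. So a neighbourhood of $c$ misses $\mathcal U$, and (E) gives (G2).

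Fix such a $c$. Until the last paragraph of the proof, all edges are at initial segments of $c$.

Let $S_i(\tau)$ be the closure of the union of the $i$-outputs of $c$ over $\tau$. Put
$$D_i(x)=\bigcap_nS_i(x\upharpoonright n),\qquad D_J(x)=\bigcup_{i\in J}D_i(x),$$
and let $D(x)$ be the union over all indices. Each $D_i(x)$ is compact, and it is nonempty by (G1).

If $D_i(x)$ is contained in an open set, then so is some $S_i(x\upharpoonright n)$. Hence $\{x:D_i(x)\cap K\ne\emptyset\}$ is closed for every closed $K$. It follows that $\{x:D_i(x)\text{ is finite}\}$ is Borel.

By the Baire property, we can therefore choose $\tau$ so that each index $i$ has one of the following types. The types persist when $\tau$ is extended, and we assign one type to each index.

- *Constant:* some $z_i\in\Omega$ lies in $D_i(x)$ for all $x\in[\tau]$.
- *Infinite:* $D_i(x)$ is infinite for comeagre many $x\in[\tau]$.
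- *Tame:* $D_i(x)$ is finite for comeagre many $x\in[\tau]$, and $\{x\in[\tau]:z\in D_i(x)\}$ is nowhere dense for every $z\in\Omega$.

**Step 2: a consequence of minimality.**

*Claim.* Let $J$ be a proper subset of the indices, consisting of tame indices. Consider a rake inside $\tau$ for the indices outside $J$. Suppose its targets have the form $\{b\}\times Z$ with $Z$ clopen, and targets with different $b$ have disjoint sets $Z$. Let $Z^*$ be the union of these sets $Z$. Then for some tip $v$, the set $D_J(x)$ meets $Z^*$ for every $x\in[v]$.

To prove the claim, take an initial segment $p$ of $c$ at which all the edges exist, and high enough that each $Z$ is a union of cones of that length. Consider any $c'\in[p]$ that, for each target $\{b\}\times Z$, gives colour $1-b$ to all sufficiently long strings in $Z$. Such colourings exist by the disjointness assumption.

No output of $c'$ meets a target. By (R), some tip $v$ has $F_i(c')\cap[v]$ countable for all $i\notin J$. Since $F_J(c')$ is closed, it follows that
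$$[v]\subseteq F_J(c')\quad\text{for some tip }v.\tag{3}$$
In particular, $J$ is nonempty.

Suppose the claim fails. Then the cone of every tip meets the open set of $x$ for which $D_J(x)$ misses $Z^*$. By tameness, we can successively choose points $x_v\in[v]$ in this open set such that the sets $D_J(x_v)$ are finite and have pairwise disjoint projections.

Enclose these projections in pairwise disjoint clopen sets $R_v$ that miss $Z^*$. Extend each $v$ to a prefix $v'$ of $x_v$ such that $S_i(v')$ lies in $R_v$ for all $i\in J$. By (G2), after lengthening $p$, hypothesis 1 of Lemma 7 holds throughout $[p]$ for the strings $v'$. Prescribe colour $1-b$ in each $Z$, and arbitrary colours elsewhere outside the $R_v$. Then (3) gives hypothesis 2. Lemma 7 now contradicts the minimality of $k$, and the claim follows.

**Step 3: all indices are tame.** Let $J$ be the set of tame indices, and suppose it is a proper subset. Let $P\subseteq C$ be the finite set of projections of the points $z_i$ of constant type. Choose $x_0\in[\tau]$ with the following comeagre properties:

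- $D_i(x_0)$ is infinite for every $i$ of infinite type;
- $D_J(x_0)$ is finite and misses $P$;
- $x_0$ is not on the boundary of any set $\{x:D_i(x)\cap T\neq\emptyset\}$ with $T$ clopen.

For each $i$ of infinite type choose $z_i\in D_i(x_0)$, so that these points have distinct projections, outside $P$ and outside the projection of $D_J(x_0)$.

Write $z_i=(b_i,y_i)$ for all $i\notin J$. Choose cones $N_i\ni y_i$ that miss $D_J(x_0)$ and are disjoint whenever the points $y_i$ differ. Then there is a prefix $\tau'\succeq\tau$ of $x_0$ such that, for all $x\in[\tau']$ and all $i\notin J$, the set $D_J(x)$ misses $N_i$ and the set $D_i(x)$ meets $\{b_i\}\times N_i$.

Build a rake inside $\tau'$ for the indices outside $J$, one edge at a time, using (E). For $i$ of infinite type, use the target $\{b_i\}\times N_i$.

For $i$ of constant type, proceed as follows. Inductively, no earlier target meets $P$. So there is a cone $U$ with $y_i\in U\subseteq N_i$ that misses all earlier targets. Over any extension of $\tau'$, some $i$-output meets $\{b_i\}\times U$. Being perfect, it meets $\{b_i\}\times Z$ for some cone $Z\subseteq U\setminus\{y_i\}$. Use that target.

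This rake satisfies the hypotheses of the claim, but $D_J(x)$ misses $Z^*$ throughout $[\tau']$. This contradiction shows that all indices are tame.

**Step 4: conclusion.** We can now apply the claim to a single edge, with $J$ consisting of all the other indices. This gives:

**(4)** If an edge $A$ inside $\tau$ is aimed at a clopen set $U$, then for some $\alpha\in A$ the set $D(x)$ meets $U$ for all $x\in[\alpha]$.

The set $D(x)$ is finite for comeagre many $x\in[\tau]$. By the Baire category theorem, after extending $\tau$, there is $n$ such that for densely many $x\in[\tau]$ the projection of $D(x)$ has at most one point in each cone of length $n$.

Suppose such a cone $Z$ had a crossing inside $\tau$. Applying (4) twice would give a subcone of $[\tau]$ throughout which $D(x)$ meets both $U$ and $Z\setminus U$. This is impossible.

We have assigned a pair $(\tau,n)$ to each $c$ in a comeagre set. There are countably many pairs, so one pair is assigned to a set of colourings that is dense in some $[p]$. Every extension of $p$ is an initial segment of one of these colourings. This proves the lemma. ∎

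### 5.5 Every system has crossings

**Lemma 9.** In any system, for all $p,\tau,n$, some cone of length $n$ has a crossing inside $\tau$ at some extension of $p$.

*Proof.* Suppose not. A crossing in a subcone is also a crossing in the larger cone. So, increasing $n$ or extending $p$, we may assume that $p$ has height $n$. Then $[p]$ is a product with one factor for each cone of length $n$.

**Step 1: choosing a cone.** Start with $\mathcal X=[p]$ and treat the cones $Z$ of length $n$ in turn. Try to shrink the $Z$-factor of $\mathcal X$ to a singleton, shrink the other factors to nonempty relatively clopen subsets, and extend $\tau$, so that no $c\in\mathcal X$ has an output over $\tau$ that meets $Z$.

This cannot succeed for all cones, since outputs exist. Let $Z$ be the first cone at which it fails. Write $\mathcal X=\mathcal A\times\mathcal B$, where the $Z$-factor $\mathcal A$ is still clopen. The failure means:

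**(5)** For every $u\in\mathcal A$, every nonempty relatively open $\mathcal B'\subseteq\mathcal B$ and every $\tau'\succeq\tau$, some $c\in\{u\}\times\mathcal B'$ has an output over $\tau'$ that meets $Z$.

From now on, all conditions extend $p$ and are compatible with $\mathcal X$.

**Step 2: a rake.** By finitely many extensions of $\tau$ and of a condition $q$, arrange that each index $i$ satisfies one of the following:

- no $c\in\mathcal X\cap[q]$ has an $i$-output over $\tau$ that meets $\{1\}\times Z$;
- for all $q'$ extending $q$ and all $\tau'\succeq\tau$, some $c\in\mathcal X\cap[q']$ has an $i$-output over $\tau'$ that meets $\{1\}\times Z$.

Let $I$ be the set of indices of the second kind. Using (E) repeatedly, extend $q$ to obtain a rake for $I$ inside $\tau$, with all targets equal to $\{1\}\times Z$. Let $V_0$ be its set of tips. Also make $q$ so high that every colouring of the cone $Z$ compatible with $q$ lies in $\mathcal A$.

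For each string $\rho$, use (S1) to fix open sets $\mathcal U_{\rho,m}$ with
$$\{c:F_I(c)\cap[\rho]\ne\emptyset\}=\bigcap_m\mathcal U_{\rho,m}.$$

**Step 3: the construction.** We keep extending $q$. We also maintain a clopen set $W\subseteq Z$ that is a union of cones of length at most the height of $q$.

Call $c\in\mathcal X\cap[q]$ *current* if each string $\rho$ with $[\rho]\subseteq Z$ that is not coloured by $q$ has colour $1$ exactly when $[\rho]\subseteq W$. By (5), over every extension of $\tau$ some current colouring has an output that meets $Z$.

To *record* an edge from an output of a current $c$ means to apply (E) and to extend $q$ along $c$ accordingly. This only shrinks the set of current colourings. Call a string $v$ *safe* if no current colouring has an output over $v$ that meets $W$. Recording preserves safety.

At the start of stage $t$ we have $W=W_t$ and a finite antichain $V_t$ of safe strings. Initially $W_0=\emptyset$. Stage $t$ has four parts.

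(a) For each $v\in V_t$ and $d<2$, take an output over $vd$, of a current colouring, that meets $Z$. It is perfect and misses $W_t$. So it meets $|V_t|+1$ pairwise disjoint cones in $Z\setminus W_t$. Record one edge $A_{vd}$ inside $vd$ that is aimed at each of these cones.

(b) For each $v\in V_t$, record an edge $B_v$ inside $v$ aimed at a cone $L_v\subseteq Z$ whose length exceeds the lengths of all the cones chosen in (a). Extend $q$ along a current colouring beyond all these lengths. Then change $W$ to
$$W_{t+1}=W_t\cup\bigcup_{v\in V_t}L_v.$$
For each edge from (a), each new cone meets at most one of its $|V_t|+1$ cones. So every $A_{vd}$ is aimed at a cone $U_{vd}\subseteq Z\setminus W_{t+1}$.

(c) For each $v\in V_t$, run through the members $\beta$ of $B_v$. Take an output over $\beta$, of a current colouring, that meets $Z$. If it meets $Z\setminus L_v$, record an edge inside $\beta$ aimed at that set.

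There is no crossing, so for some $\beta$ we instead find a current $c$ with an output that meets $L_v$. Since $L_v\subseteq W$, this output meets $\{1\}\times Z$, by (S2). Its index therefore lies in $I$, and $F_I(c)$ meets $[v]$. Extend $q$ along $c$ so that $[q]\subseteq\mathcal U_{\rho,m}$ for all $\rho\preceq v$ and all $m\le t$.

(d) For each $A_{vd}$, run through its members $\alpha$. If $\alpha$ is not safe, record an edge inside $\alpha$ aimed at $W_{t+1}\subseteq Z\setminus U_{vd}$. There is no crossing, so we reach a safe member. Let $V_{t+1}$ consist of one safe member found in this way from each $A_{vd}$.

**Step 4: the limit.** Let $c^*$ be the union of the conditions, and put $Y=\bigcap_t[V_t]$. Each member of $V_t$ has two incomparable extensions in $V_{t+1}$. So $Y$ is uncountable in the cone of every tip $v\in V_0$.

Let $\rho$ be a prefix of a point of $Y$. Then $\rho$ has an extension in $V_t$ for all large $t$. By (c), $c^*\in\mathcal U_{\rho,m}$ for all $m$, so $F_I(c^*)$ meets $[\rho]$. Since $F_I(c^*)$ is closed, we get $Y\subseteq F_I(c^*)$.

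Apply (R) to the rake of Step 2 and the closed sets $F_i(c^*)\cap Y$. We obtain $i\in I$ and a scheme $h$ with $[h]\subseteq F_i(c^*)\cap Y$ such that $O_i(c^*,h)$ contains a point $(1,z)$ with $z\in Z$. During Step 3, strings in $Z$ received colour $1$ only inside the sets $W_t$. Since $(1,z)\in G(c^*)$, it follows that $z\in W_t$ for some $t$.

By (E), there is an edge $A$ inside $\tau$ aimed at $W_t$ such that $[\alpha]$ meets $Y$ for every $\alpha\in A$. Each $\alpha\in A$ has an extension $v\in V_s$ for some $s\ge t$. The edge $A_{v0}$ from stage $s$ lies inside $\alpha$ and is aimed at $Z\setminus W_{s+1}\subseteq Z\setminus W_t$.

These finitely many edges all exist at one initial segment of $c^*$. They form a crossing in $Z$, a contradiction. ∎

By Lemmas 8 and 9, no system exists. Lemma 6 therefore proves Theorem 3. ∎
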